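# A short proof of cutoff for random Cayley graphs of upper triangular matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hermon and Olesker-Taylor proved that the random walk on a random Cayley graph of the unit upper triangular group over $\mathbb F_p$ has cutoff, and they found the cutoff time. We give a short, self-contained proof under their full hypotheses, including growing dimension. One estimate handles all representations of dimension greater than one, for directed and undirected graphs at once. It uses only that the group is a $p$-group, so no matrix entries are computed.

## 1. Introduction

### 1.1 The theorem

Let $G$ be a finite group, let $A=G/[G,G]$, and let $Z_1,\dots,Z_k$ be independent uniform elements of $G$.

A *step on $k$ letters* is a uniform element of $\{e_1,\dots,e_k\}\subset\mathbb Z^k$ in the directed model, and of $\{\pm e_1,\dots,\pm e_k\}$ in the undirected model. Everything below applies to both models. The *letter* of $\pm e_i$ is $i$, and we write $Z^{\pm e_i}=Z_i^{\pm1}$. For independent steps $\xi_1,\xi_2,\dots$, put
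$$S_N=Z^{\xi_1}\cdots Z^{\xi_N},\qquad W_N=\xi_1+\dots+\xi_N .$$
Taking $N$ to be Poisson with mean $t$ gives the rate-one walks $S(t)$ on $G$ and $W(t)$ on $\mathbb Z^k$. Let $D_Z(t)$ be the total variation distance between the law of $S(t)$ given $Z$ and the uniform law $\pi_G$.

Let $t_0$ be the time at which $W(t)$ has entropy $\log|A|$, and set
$$t_1=\log_k|G|,\qquad t_*=\max\{t_0,t_1\}.$$
Asymptotic statements refer to a sequence of pairs $(G,k)$. We write $x\ll y$ for $x=o(y)$, and $x\lesssim y$ for $x=O(y)$. The letter $C$ denotes absolute constants.

**Theorem 1** (Hermon and Olesker-Taylor [7, Theorem A and §3.1]). *Let $G=U_{p,d}$ be the group of $d\times d$ unit upper triangular matrices over $\mathbb F_p$, with $p$ prime and $d\ge3$. Thus $|G|=p^{d(d-1)/2}$ and $A\cong\mathbb F_p^{d-1}$. Assume $1\ll\log k\ll\log|G|$, and fix $\varepsilon\in(0,1)$.*

*(a) For every choice of generators, $D_Z((1-\varepsilon)t_*)\to1$.*

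*(b) We have $D_Z((1+\varepsilon)t_*)\to0$ in probability, provided that*

- *if $k\ll\log|A|$, then $d^3\ll k$ and $k\log d\ll\log|A|$;*
- *if $k\gtrsim\log|A|$, then $\log d\ll\log\log p$.*

*(c) Let $d$ be fixed or diverge slowly ($d\ll\log\log|A|$ suffices). Then $t_*\sim t_0$ when $k\le(\log|A|)^{1+2/(d-2)}$, and $t_*\sim t_1$ when $k\ge(\log|A|)^{1+2/(d-2)}$.*

The proof gives the following more general statement at no extra cost.

**Theorem 2.** *Let $G$ have order $p^n$, with $A$ elementary abelian, and assume $1\ll\log k\ll\log|G|$. Then conclusion (a) holds. Moreover, $\mathbb E D_Z((1+\varepsilon)t_*)\to0$ for every fixed $\varepsilon>0$ under either of the conditions*
$$\text{(I)}\quad |A|\le k^k\ \text{ and }\ n=k^{o(1)},\qquad\qquad\text{(II)}\quad |A|\ge k^k\ \text{ and }\ n\ll k .$$

To deduce Theorem 1(b), note that $n\le d^2$. Here and below we pass to subsequences freely.

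- If $k\gtrsim\log|A|$, then eventually $|A|\le k^k$, and $\log d\ll\log\log p\lesssim\log k$. So (I) holds.
- If $k\ll\log|A|$ and $|A|\le k^k$, then $\log d\ll k^{-1}\log|A|\le\log k$. So (I) holds.
- If $k\ll\log|A|$ and $|A|\ge k^k$, then $d^3\ll k$ gives (II).

### 1.2 Previous proofs

The proof in [7] expands the entries of a product of matrices, first for $d=3$ and then in general. It then proves anti-concentration for the array counting how often one generator precedes another, by different combinatorial arguments for large and small $k$. Undirected graphs need a further argument, using local times of random bridges. The entropy estimates are in a supplement [9].

Other work overlaps with parts of Theorem 1.

- Dou and Hildebrand [2] and Roichman [10] proved an upper bound for all groups. It gives cutoff when $\log k\gg\log\log|G|$.
- Hermon and Huang [5] proved cutoff at $t_*$ for undirected walks on nilpotent groups of bounded rank and step, which includes $U_{p,d}$ for fixed $d$. They use commutator expansions along the lower central series, together with diameter estimates.
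- Hermon, Huang and Salez [6] reduce mixing on a nilpotent group to mixing on $A$, for arbitrary generators. Their degree condition requires $k\lesssim\log|A|/\log\log|G|$ here.
- Zhu [11] proved cutoff for all finite groups when $k\ge2^{14}\log|G|$ and $\log k\ll\log|G|$. The cutoff time is defined implicitly, by the expected entropy of the walk on $G$.

To my knowledge, [7] is the only previous treatment of the whole range of Theorem 1.

### 1.3 What is new

The new ingredient is Proposition 3, which replaces all of the non-abelian analysis in [7].

Multiplying the generators by random central elements detects *how often* a word uses each letter. In a representation of dimension greater than one, we can also multiply by an element that is central only up to scalars. This detects *when* the letters are used. We freeze a small fraction of the letters to serve as a clock. Hölder's inequality then compares one word of length $bm$ with $m$ independent abelian walks of length $b$.

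Several tools are borrowed. Splitting off the abelianisation by the triangle inequality is as in [5]. Lemma 6 is the entropic argument of [7, 8], which we prove in full. The Plancherel bound is that of [1]. Applying Hölder's inequality to disjoint linearly independent sets is a device from Halász-type inequalities [3, 4]. The only external inputs are textbook facts about finite groups and their representations, and the local limit theorem on $\mathbb Z$.

Theorem 2 also covers the Heisenberg groups over $\mathbb F_p$ under (I) or (II), and $U_{p,d}$ for every $d=k^{o(1)}$. We do not address the further results of [7] on composite moduli, limit profiles and distances.

## 2. The non-abelian part

In this section $G$ is any group of order $p^n$, and $\omega=e^{2\pi i/p}$. We write $\|\cdot\|$ for the total variation norm. Let $\mu_N$ be the law of $S_N$ given $Z$, let $\kappa$ be the uniform law on $[G,G]$, and put
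$$\Delta(N)=\mathbb E\|\mu_N-\mu_N*\kappa\|.$$
This is non-increasing in $N$, because convolution with $\mu_1$ contracts the norm.

For a probability measure $\nu$ on $G$ and an irreducible unitary representation $\rho$, put $\hat\nu(\rho)=\sum_g\nu(g)\rho(g)$. We have $\hat\kappa(\rho)=1$ if $\dim\rho=1$, and $\hat\kappa(\rho)=0$ otherwise. Cauchy–Schwarz and Plancherel therefore give
$$4\|\nu-\nu*\kappa\|^2\le\sum_{\dim\rho>1}\dim\rho\;\|\hat\nu(\rho)\|_{\rm HS}^2.\tag{1}$$
The same bound holds for $4\|\nu-\pi_G\|^2$ if we sum over all nontrivial $\rho$. Recall that $\sum_\rho(\dim\rho)^2=|G|$, and that
$$\|\hat\nu(\rho)\|_{\rm HS}^2=\mathbb E\operatorname{tr}\big(\rho(S)\rho(S')^*\big)$$
for independent $S,S'$ with law $\nu$.

Given $2b$ independent steps on $\ell$ letters, define
$$V=\sum_{\tau=1}^b(\xi_\tau-\xi'_\tau)\bmod p\ \in\mathbb F_p^\ell,\qquad\beta_\ell(b)=\mathbb P(V=0).\tag{2}$$
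Since $V$ is a difference of two independent identically distributed vectors, Cauchy–Schwarz shows that every atom of $V$ has mass at most $\beta_\ell(b)$.

**A first bound.** Let $\rho$ be nontrivial and irreducible. The centre of the $p$-group $\rho(G)$ is nontrivial, and it consists of scalars by Schur's lemma. So it contains $\omega$. Multiplying the matrices $\rho(Z_i)$ by independent uniform powers of $\omega$ therefore preserves their joint law.

Hence, for two fixed words, $\operatorname{tr}(\rho(S_N)\rho(S_N')^*)$ has mean zero over $Z$ unless $W_N\equiv W_N'\pmod p$. Its modulus is always at most $\dim\rho$. Summing over $\rho$, we get
$$4\,\mathbb E\|\mu_N-\pi_G\|^2\le|G|\,\beta_k(N).\tag{3}$$

The next result says that, for representations of dimension greater than one, $\beta_k(bm)$ can essentially be replaced by $\beta_k(b)^m$.

**Proposition 3.** *Let $|G|=p^n\to\infty$, and let $b,m$ be integers with $b\to\infty$ and $n\ll m\ll k$. Put*
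$$q=(4b+1)^{2n}\max_{k/2\le\ell\le k}\beta_\ell(b).$$
*If $q\to0$ and $q^m\le|G|^{-1-\delta}$ for some fixed $\delta>0$, then $\Delta(bm)\to0$.*

**Proof.** Let $N=bm$, and choose an integer $j$ with $m+k/b\ll j\ll k$. Split the letters into a set $J$ of $j$ *clock letters* and a set $I$ of $k-j$ *free letters*. Call a time $\tau\le N$ free if the letter of $\xi_\tau$ is free.

The *pattern* records which times are free, and the steps taken at all other times. Given the pattern, the steps at free times are independent steps on the alphabet $I$. Let $Y_\tau\in\mathbb F_p^J$ be the sum modulo $p$ of the clock steps taken strictly before time $\tau$. It is determined by the pattern.

**Step 1: the clock gives many linearly independent sets.** Call $\tau>b$ *good* if it is free and
$$Y_\tau\notin\operatorname{span}(Y_{\tau-b},Y_{\tau-2b},\dots).$$

The time $\tau$ fails to be free with probability $j/k$. The times $\tau-b,\dots,\tau-1$ contain no clock step with probability at most $e^{-bj/k}$. If they do contain one, condition on everything except which clock letter is used in the last of them. This fixes the span, which has dimension at most $m-1$. It leaves $Y_\tau$ uniform on $j$ affinely independent points, of which at most $m$ lie in the span.

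So the expected fraction of times that are not good is at most
$$\eta=\frac1m+\frac jk+e^{-bj/k}+\frac mj\longrightarrow0 .$$
Put $m'=\lfloor(1-\sqrt\eta)m\rfloor$. By Markov's inequality, with probability at least $1-\sqrt\eta$ there are at least $bm'$ good times.

Fix such a pattern, and sort its good times by residue modulo $b$ into sets $B_1,\dots,B_b$. Each family $(Y_\tau)_{\tau\in B_c}$ is linearly independent. Let $\nu$ be the law of $S_N$ given this pattern and $Z$.

**Step 2: reduction to a linear equation.** Let $\xi,\xi'$ be independent completions of the pattern, and let $z$ be an independent uniform element of $\mathbb F_p^J$. We claim that every irreducible $\rho$ with $\dim\rho>1$ satisfies
$$\mathbb E\|\hat\nu(\rho)\|_{\rm HS}^2\le\alpha\dim\rho,\qquad\text{where}\quad\alpha=\mathbb P\Big(\sum_{\tau\text{ free}}(z\cdot Y_\tau)(\xi_\tau-\xi'_\tau)=0\ \text{ in }\mathbb F_p^I\Big).\tag{4}$$

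The $p$-group $\Gamma=\rho(G)$ is non-abelian, so its quotient by its centre has a central element of order $p$. Lift this element to $H\in\Gamma$. Then $H^p$ is a scalar, and $UHU^{-1}$ is a scalar multiple of $H$ for each $U\in\Gamma$. Taking $p$-th powers shows that the multiplier is a power of $\omega$. Thus
$$UH=\omega^{\chi(U)}HU\qquad(U\in\Gamma)\tag{5}$$
for a homomorphism $\chi:\Gamma\to\mathbb F_p$. It is onto because $H$ is not central. Put $U_i=\rho(Z_i)$ and $z_i=\chi(U_i)$. The $z_i$ are independent and uniform in $\mathbb F_p$, so we may take $z=(z_i)_{i\in J}$.

Fix $\xi,\xi'$, and let $S,S'$ be the corresponding products. Take $u,v$ independent and uniform in $(\mathbb Z/|G|\mathbb Z)^I$, and substitute
$$U_i\longmapsto\omega^{v_i}H^{u_i}U_i\qquad(i\in I).$$
This preserves the law of $(U_1,\dots,U_k)$. Move all powers of $H$ to the left using (5). Then $\rho(S)$ becomes
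$$\omega^{v\cdot w+u\cdot F}H^{u\cdot w}\rho(S),\qquad w=\sum_{\tau\text{ free}}\xi_\tau\in\mathbb Z^I,\qquad F=\sum_{\tau\text{ free}}x_\tau\xi_\tau\in\mathbb F_p^I .$$
Here $x_\tau$ is the sum of $\chi$ over the factors $U_i^{\pm1}$ that stood to the left of the power of $H$ inserted at time $\tau$. So $x_\tau$ equals $z\cdot Y_\tau$ plus a term depending only on $\xi$ and $(z_i)_{i\in I}$. Define $w',F'$ in the same way from $\xi'$. The trace of $\rho(S)\rho(S')^*$ becomes
$$\omega^{v\cdot(w-w')+u\cdot(F-F')}\operatorname{tr}\big(H^{u\cdot(w-w')}\rho(S)\rho(S')^*\big).$$

The average over $v$ vanishes unless $w\equiv w'\pmod p$. In that case $u\mapsto H^{u\cdot(w-w')}$ is a scalar character that does not depend on $Z$. By orthogonality of characters, the average over $u$ then vanishes except for at most one value of $F-F'$, and this value does not depend on $Z$.

Given $(z_i)_{i\in I}$, the vector $F-F'$ is an affine function of $z$ whose linear part is the sum in (4). The probability that it takes a prescribed value is at most the probability that this linear part vanishes. The trace has modulus at most $\dim\rho$, so averaging over $\xi,\xi'$ proves (4).

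**Step 3: Hölder's inequality.** For $\theta\in\mathbb F_p^I$ and $x\in\mathbb F_p$, let
$$f_\theta(x)=\big|\mathbb E\,\omega^{x\,\theta\cdot\zeta}\big|^2\in[0,1],$$
where $\zeta$ is a step on $I$. Below, $\mathbb E_\theta$, $\mathbb E_x$ and $\mathbb E_z$ denote uniform averages. Fourier inversion gives
$$\alpha=\mathbb E_\theta\,\mathbb E_z\prod_{\tau\text{ free}}f_\theta(z\cdot Y_\tau).$$
Discard the times that are not good, and apply Hölder's inequality in $z$ to the $b$ products over $B_1,\dots,B_b$. For each $c$, the variables $(z\cdot Y_\tau)_{\tau\in B_c}$ are independent and uniform. Hence
$$\alpha\le\mathbb E_\theta\prod_{c=1}^b\big(\mathbb E_xf_\theta(x)^b\big)^{|B_c|/b}\le\mathbb E_\theta\Big[\big(\mathbb E_xf_\theta(x)^b\big)^{m'}\Big].$$
Let $V$ be as in (2), on the alphabet $I$. Then $f_\theta(x)^b=\mathbb E\,\omega^{x\,\theta\cdot V}$, so $\mathbb E_xf_\theta(x)^b=\mathbb P(\theta\cdot V=0\mid\theta)$. With $V_1,\dots,V_{m'}$ independent copies of $V$, we obtain
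$$\alpha\le\mathbb P(\theta\cdot V_1=\dots=\theta\cdot V_{m'}=0)=\mathbb E\,p^{-\operatorname{rank}(V_1,\dots,V_{m'})}.$$

**Step 4: the rank is large.** A subspace of $\mathbb F_p^I$ of dimension at most $2n$ projects injectively to some $2n$ coordinates. Each coordinate of $V$ takes at most $4b+1$ values. So $V$ lies in any given such subspace with probability at most $q$.

If the rank is at most $2n$, then some $2n$ of the vectors span all the others. A union bound over the choice of these $2n$ vectors gives
$$\alpha\le p^{-2n}+2^mq^{m'-2n}=|G|^{-2}+q^{(1-o(1))m}=o(1/|G|).$$

By (1) and (4), $4\,\mathbb E\|\nu-\nu*\kappa\|^2\le|G|\alpha\to0$, uniformly over the patterns retained in Step 1. The remaining patterns have probability at most $\sqrt\eta$. Since $\mu_N$ is the average of $\nu$ over all patterns, convexity of the norm gives $\Delta(N)\to0$. ∎

## 3. The abelian part

Let $X_s$ be the rate-one walk on $\mathbb Z$: a Poisson process in the directed model, and simple random walk in the undirected model. Let $\gamma_s$ be its law, which has variance $s$. The coordinates of $W(t)$ are independent with law $\gamma_{t/k}$. The classical local limit theorem states that
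$$\sup_{x\in\mathbb Z}\Big|\sqrt{2\pi s}\,\gamma_s(x)-e^{-(x-\mathbb EX_s)^2/(2s)}\Big|\longrightarrow0\qquad(s\to\infty).\tag{6}$$
In particular, $\gamma_s(x)\le C/\sqrt s$ for all $s>0$ and all $x$.

**Lemma 4.** *(i) We always have $\beta_\ell(b)\le(8b/\ell)^b$.*

*(ii) If $2b<p$, then $\beta_\ell(b)\le C\sqrt b\,(C\ell/b)^{\ell/2}$.*

**Proof.** (i) If $V=0$, then no letter occurs exactly once among the $2b$ steps. So at least $b$ steps repeat an earlier letter. This has probability at most $\binom{2b}b(2b/\ell)^b$.

(ii) Since $2b<p$, the event $V=0$ forces the two sums of $b$ steps to agree in $\mathbb Z^\ell$. So $\beta_\ell(b)$ is at most the largest atom of such a sum. At time $b$, the rate-one walk on $\mathbb Z^\ell$ has atoms of mass at most $(C\ell/b)^{\ell/2}$. It has made exactly $b$ jumps with probability at least $1/(C\sqrt b)$. Conditioning on this event gives the bound. ∎

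Put $Q_s=-\log\gamma_s(X_s)$ and $h(s)=\mathbb EQ_s$. Thus $t_0$ is defined by $k\,h(t_0/k)=\log|A|$.

**Lemma 5.** *On $(0,\infty)$, the function $h$ is continuous and strictly increasing, and $\operatorname{Var}Q_s$ is locally bounded. Moreover,*
$$\begin{aligned}h(s)&\sim s\log(1/s),&\operatorname{Var}Q_s&=O\big(s\log^2(1/s)\big)&&(s\to0),\\ h(s)&=\tfrac12\log(2\pi es)+o(1),&\operatorname{Var}Q_s&=O(1)&&(s\to\infty).\end{aligned}$$

**Proof.** Let $M\sim\mathrm{Poisson}(s)$ be the number of jumps. We have $|X_s|\le M$, and $\gamma_s(x)\ge e^{-s}(s/2)^{|x|}/|x|!$ on the support of $\gamma_s$. Hence
$$0\le Q_s\le s+M\log^+(2/s)+\log M!\,.$$
This shows that $\mathbb EQ_s^2$ is locally bounded, so $h$ is continuous by uniform integrability. It also gives both upper bounds as $s\to0$. On the event $M=1$ we have $X_s\ne0$, so $\gamma_s(X_s)\le s$. This gives the matching lower bound $h(s)\ge se^{-s}\log(1/s)$.

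Adding an independent non-constant increment mixes distinct translates of $\gamma_s$. So $h$ is strictly increasing, by strict concavity of entropy.

Finally, let $s\to\infty$ and put $R_s=Q_s-\frac12\log(2\pi s)$. By (6), $R_s\ge-C$, and $R_s$ converges in law to half the square of a standard Gaussian. With $g(x)=1+(x-\mathbb EX_s)^2/s$, Cauchy–Schwarz gives
$$\big(\mathbb Ee^{R_s/2}\big)^2=\frac{\big(\sum_x\gamma_s(x)^{1/2}\big)^2}{\sqrt{2\pi s}}\le\frac{\mathbb E g(X_s)}{\sqrt{2\pi s}}\sum_x\frac1{g(x)}=O(1).$$
So the moments of $R_s$ converge. In particular $\mathbb ER_s\to\frac12$ and $\operatorname{Var}R_s=O(1)$. ∎

Let $\bar Z_i$ be the image of $Z_i$ in $A$. The image of $S(t)$ is $W(t)\cdot\bar Z=\sum_iW(t)_i\bar Z_i$. Let $\bar D_Z(t)$ be its total variation distance, given $Z$, from the uniform law $\pi_A$.

**Lemma 6.** *Let $k\to\infty$, and let $A$ be an elementary abelian $p$-group.*

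*(i) If $t_0\to\infty$ and $c\in(0,1)$ is fixed, then $\bar D_Z(ct_0)\to1$ uniformly in $Z$.*

*(ii) If $1\ll t_*\ll p^2$ and $c>1$ is fixed, then $\mathbb E\bar D_Z(ct_*)\to0$.*

**Proof.** Take $t=t_0$ in (i) and $t=t_*$ in (ii), and put $s=t/k$. By Lemma 5,
$$k\,|h(cs)-h(s)|\gg1+\sqrt{k\operatorname{Var}Q_{cs}}\,.$$
Indeed, if $s$ has a limit in $(0,\infty]$, the left side has order $k$ and the right side is $O(\sqrt k)$. If $s\to0$, the left side has order $t\log(1/s)$ and the right side is $O(\sqrt t\log(1/s))$.

Let $P$ be the law of $W=W(ct)$. Then $-\log P(W)$ is a sum of $k$ independent copies of $Q_{cs}$. Also $kh(s)=\log|A|$ in (i), and $kh(s)\ge\log|A|$ in (ii). By Chebyshev's inequality there is a deterministic $K\to\infty$ such that, with probability $1-o(1)$,
$$P(W)\ge\frac K{|A|}\quad\text{in (i)},\qquad\qquad P(W)\le\frac1{K|A|}\quad\text{in (ii)}.$$

In (i), it follows that $W$ lies with probability $1-o(1)$ in a set of size at most $|A|/K$. So does $W\cdot\bar Z$, for every $Z$. This proves (i).

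In (ii), let
$$\mathcal T=\big\{w\in\mathbb Z^k:\ P(w)\le1/(K|A|),\ \ |w-\mathbb EW|_2<p/2\big\}.$$
Since $\mathbb E|W-\mathbb EW|_2^2=ct\ll p^2$, we have $P(\mathcal T)\to1$. Distinct $w,w'\in\mathcal T$ are distinct modulo $p$, so $(w-w')\cdot\bar Z$ is uniform on $A$. Let $\lambda$ be the law of $W\cdot\bar Z$ given $Z$ and $W\in\mathcal T$. Then
$$4\,\mathbb E\|\lambda-\pi_A\|^2\le|A|\,\mathbb E\sum_{x\in A}\lambda(x)^2-1\le|A|\sum_{w\in\mathcal T}\frac{P(w)^2}{P(\mathcal T)^2}\le\frac1{KP(\mathcal T)}\to0 .$$
Removing the conditioning on $\mathcal T$ changes the distance by at most $1-P(\mathcal T)$. ∎

## 4. Proof of Theorem 2

Throughout, $t_*\ge t_1\to\infty$.

### The lower bound

If $t_*=t_0$, use Lemma 6(i) and $D_Z\ge\bar D_Z$.

If $t_*=t_1$, then with probability $1-o(1)$ the walk makes at most $(1-\varepsilon/2)t_1$ jumps by time $(1-\varepsilon)t_1$. It is then confined to a set of size at most $(2k+1)^{(1-\varepsilon/2)t_1}=o(|G|)$, whatever $Z$ is.

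### The upper bound

Fix $\varepsilon\in(0,1)$, and put $\delta=\varepsilon/4$ and $t=(1+2\varepsilon)t_*$. It suffices to prove $\mathbb ED_Z(t)\to0$.

If $N\le(1+\varepsilon+o(1))t_*$, the walk makes at least $N$ jumps by time $t$ with probability $1-o(1)$. For any law $\nu$ on $G$, the distance $\|\nu*\kappa-\pi_G\|$ equals the distance of the projection of $\nu$ from $\pi_A$. The triangle inequality and the monotonicity of $\Delta$ therefore give
$$\mathbb ED_Z(t)\le\mathbb E\bar D_Z(t)+\Delta(N)+o(1).\tag{7}$$
It remains to choose the parameters.

**Under (II).** Put $a=|A|^{1/k}$, so that $k\le a\le p^{n/k}=p^{o(1)}$. Lemma 5 gives $t_0\sim ka^2/(2\pi e)$, and $t_1\le n\log p$. So $t_*=p^{o(1)}$, and Lemma 6(ii) applies. Take
$$b=\lceil ka\rceil,\qquad m=\lceil\sqrt{nk}\,\rceil .$$
Then $n\ll m\ll k$ and $bm\ll k^2a\lesssim t_0$. Eventually $b\le a^2+1<p/2$, so Lemma 4(ii) gives
$$q\le a^{O(n)}(C/a)^{k/4}\le a^{-k/5}=|A|^{-1/5}\le p^{-1/5}.$$
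Hence $q\to0$, and eventually $q^m\le|G|^{-2}$. Proposition 3 and (7), with $N=bm$, finish this case.

**Under (I), when $t_1\ge k^{2\delta}$.** Since $p\le|A|\le k^k$, we have $t_1=n\log_kp\le k^{1+o(1)}$, and Lemma 5 gives $t_0=O(k^3)$. Also $\log_kp=t_1/n\to\infty$. So $t_*\ll p^2$, and Lemma 6(ii) applies. Take
$$b=\lceil k^\delta\rceil,\qquad m=\lceil(1+\varepsilon)t_1/b\rceil .$$
Then $n\ll m\ll k$ and $bm\sim(1+\varepsilon)t_1$. Since $n\ll b$, Lemma 4(i) gives
$$q\le(4b+1)^{2n}(16b/k)^b=k^{-(1-\delta-o(1))b}.$$
Hence $q\to0$, and eventually $q^m\le|G|^{-(1+\varepsilon)(1-\delta-o(1))}\le|G|^{-1-\delta}$. Proposition 3 and (7) finish this case too.

**When $t_1\le k^{2\delta}$.** This is the classical range of [2, 10], and the first bound suffices. With $N=\lceil(1+\varepsilon)t_1\rceil$, inequality (3) and Lemma 4(i) give
$$4\,\mathbb E\|\mu_N-\pi_G\|^2\le|G|(8N/k)^N\le|G|^{1-(1+\varepsilon)(1-2\delta-o(1))}\to0,$$
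because $(1+\varepsilon)(1-\varepsilon/2)>1$. The walk makes at least $N$ jumps by time $t$ with probability $1-o(1)$, so $\mathbb ED_Z(t)\to0$.

This proves Theorem 2, and with it parts (a) and (b) of Theorem 1. ∎

## 5. Proof of Theorem 1(c)

Put $L=\log|A|$, so that $t_1=dL/(2\log k)$, and assume $d\ll\log L$. Note that $1+2/(d-2)=d/(d-2)$.

If $k\gg L$, Lemma 5 gives $t_0\sim L/\log(k/L)$. Hence
$$\frac{t_1}{t_0}\sim\frac d2\Big(1-\frac{\log L}{\log k}\Big),$$
and the right side is at most $1$ exactly when $k\le L^{d/(d-2)}$.

If $k\lesssim L$, then eventually $k<L^{d/(d-2)}$, since $L^{2/(d-2)}\to\infty$. Here $s=t_0/k$ is bounded away from zero, so Lemma 5 gives $L/k=h(s)\lesssim\sqrt s$. Thus $t_0\gtrsim L^2/k$, and
$$\frac{t_1}{t_0}\lesssim\frac dL\cdot\frac k{\log k}\lesssim\frac d{\log L}\to0 .$$
So eventually $t_*=t_0$, as claimed. ∎

## References

1. P. Diaconis and M. Shahshahani, *Generating a random permutation with random transpositions*, Z. Wahrsch. Verw. Gebiete 57 (1981), 159–179.
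2. C. Dou and M. Hildebrand, *Enumeration and random random walks on finite groups*, Ann. Probab. 24 (1996), 987–1000.
3. A. Ferber, V. Jain and Y. Zhao, *On the number of Hadamard matrices via anti-concentration*, arXiv:1808.07222.
4. G. Halász, *Estimates for the concentration function of combinatorial number theory and probability*, Period. Math. Hungar. 8 (1977), 197–211.
5. J. Hermon and X. Huang, *Cutoff for random Cayley graphs of nilpotent groups*, arXiv:2403.12355.
6. J. Hermon, X. Huang and J. Salez, *Cutoff for random walks on nilpotent groups*, arXiv:2610.35561.
7. J. Hermon and S. Olesker-Taylor, *Cutoff for random walks on upper triangular matrices*, arXiv:1911.02974.
8. J. Hermon and S. Olesker-Taylor, *Cutoff for almost all random walks on Abelian groups*, J. Eur. Math. Soc. 28 (2026), 1913–1977.
9. J. Hermon and S. Olesker-Taylor, *Supplementary material for random Cayley graphs project*, arXiv:1810.05130.
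10. Y. Roichman, *On random random walks*, Ann. Probab. 24 (1996), 1001–1011.
11. H. Zhu, *Cutoff for random Cayley graphs of finite groups*, arXiv:2610.41347.
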